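\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathfrak{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Gromov's Oka principle, cubic polynomials and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J\"oricke proved that a family of cubic polynomials without multiple zeros over a
torus with a hole can be deformed to a holomorphic family for every conformal
structure of second kind, provided five of its monodromy braids have large
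conformal module. We give a short proof that uses only the Weierstrass functions,
the Schwarz lemma and $2\times2$ matrices, and needs only three of the five braids.
The same argument gives her theorem on elliptic bundles, answers her question on
commutators of $3$-braids, and extends to all finite open surfaces of positive
genus.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gromov's Oka principle \cite{G} concerns deformations of continuous mappings on
Stein manifolds to holomorphic ones. It fails when the target is the space
$\Pol_3$ of monic cubic polynomials with distinct zeros, already for mappings from
annuli. The obstruction goes back to Gorin and Lin \cite{GL}. It was named the
conformal module and studied systematically by J\"oricke \cite{J1,J2,J}. She
showed that on a torus with a hole finitely many annuli decide whether a mapping
can be made holomorphic for all conformal structures of second kind. Our purpose
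is to give an elementary proof of this theorem.

We keep the terminology of \cite{J}. A continuous mapping $f:X\to\Pol_3$ is a
\emph{separable quasipolynomial} of degree $3$, a holomorphic one is a
\emph{separable algebroid function}, and a homotopy of mappings into $\Pol_3$ is
an \emph{isotopy}. The fundamental group of $\Pol_3$ is the braid group
$\mathcal{B}_3$. The annulus $A=\{r<|z|<R\}$ has conformal module
$m(A)=\frac1{2\pi}\log\frac Rr$.

\begin{defn}\label{def:module}
Let $\hat b$ be a free homotopy class of loops in a complex manifold $Y$, that
is, a conjugacy class in $\pi_1(Y)$. Its conformal module $\M(\hat b)$ is the
supremum of $m(A)$ over all holomorphic mappings $A\to Y$ that take the core
circle of $A$ to a loop of the class $\hat b$.
\end{defn}

For $f:X\to Y$ and $e\in\pi_1(X,x_0)$ we write $\hat f_e$ for the conjugacy class
of $f_*(e)$.

All surfaces are connected and oriented. An open surface is \emph{finite} if its
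fundamental group is finitely generated. A \emph{conformal structure} on such a
surface $X$ is an orientation preserving homeomorphism onto a Riemann surface,
which we then identify with $X$. As in \cite{J}, this Riemann surface is regarded
as a domain in a closed Riemann surface $X^c$ whose complementary components, the
\emph{holes}, are points or closed discs. The structure is of \emph{second kind}
if some hole is a disc, and has \emph{only thick ends} if all holes are discs.
For a single hole the two conditions agree.

\begin{defn}\label{def:GO}
A continuous mapping $f:X\to Y$ has the Gromov-Oka property if, whenever $X$ is
given a conformal structure with only thick ends, $f$ is homotopic to a
holomorphic mapping.
\end{defn}

Throughout, $[a,b]=aba^{-1}b^{-1}$ and
\[
\mu=\frac{\pi}{2}\Big(\log\frac{3+\sqrt5}{2}\Big)^{-1}.
\]

\begin{thm}\label{thm:main}
Let $X$ be a surface of genus one with a hole, let $e_1,e_2$ generate
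$\pi_1(X,x_0)$, and let $f$ be a separable quasipolynomial of degree $3$ on $X$.
Assume that
\[
\M(\hat f_e)>\mu\qquad\text{for } e=e_1,\ e_2,\ [e_1,e_2].
\]
Then for every conformal structure of second kind on $X$ there is a separable
algebroid function isotopic to $f$.
\end{thm}

This contains J\"oricke's theorem \cite[Theorem 2]{J}, which has the same
conclusion and the same constant, but assumes the inequality also for
$e_2e_1^{-1}$ and $e_2e_1^{-2}$. None of our three conditions can be omitted (see
the Remark in Section \ref{sec:torus}).

A version for irreducible quasipolynomials was announced in \cite{J1}, and the
subject is treated at length in \cite{J2}. The proof in \cite{J} starts from the
relation $\M=\frac{\pi}{2h}$ between conformal module and entropy, which rests on
Teichm\"uller theory. It then uses the classification of $3$-braids of zero
entropy and a case analysis with permutations and linking numbers. The algebroid
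function is obtained from holomorphic sphere bundles with four distinguished
points, by means of the Fischer-Grauert theorem and two Cousin problems. We know
of no other proof.

Here a cubic polynomial is replaced by its period lattice, and a braid by a
matrix in $\SL_2(\Z)$. There are three steps. By the Schwarz lemma the three
matrices have traces in $[-2,2]$. By a formula for the trace of a commutator the
whole monodromy then acts on the half-plane by rotations about one point or by
translations. For such a monodromy the isotopy is a linear interpolation in
suitable coordinates. No property of the braid group is used.

The ingredients are classical. For the relation between lattices, the cubic
discriminant and $\mathcal{B}_3$ see \cite[\S10]{Mi}. Our first step is the
elementary genus one case of the inequality $\M\le\frac{\pi}{2h}$, for which
J\"oricke uses Royden's theorem. The second step is a known fact about
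$\SL_2(\R)$, see Goldman \cite{Go}; we include the computation. What we add is
the observation that these facts, with the interpolation of Proposition
\ref{prop:deform}, suffice for the theorem.

The same steps answer \cite[Problem 3]{J}, which asks whether two $3$-braids of
zero entropy can have a non-trivial commutator of zero entropy. By the relation
quoted above, zero entropy means infinite conformal module. So the answer is no:

\begin{cor}\label{cor:comm}
If the conjugacy classes of $b_1,b_2\in\mathcal{B}_3$ and of $[b_1,b_2]$ have
conformal module larger than $\mu$, then $b_1$ and $b_2$ commute.
\end{cor}

We turn to fiber bundles. A \emph{torus bundle} is a smooth oriented bundle whose
fibers are closed surfaces of genus one. Two such bundles over $X$ are
\emph{isotopic} if they are the two ends of a bundle over $X\times[0,1]$,
equivalently, if they are smoothly isomorphic over the identity of $X$. A torus
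bundle has the Gromov-Oka property if it is isotopic to a holomorphic bundle for
each conformal structure on the base with only thick ends. The next theorem
contains \cite[Theorem 4]{J}, where again five annuli are used.

\begin{thm}\label{thm:bundle}
Let $X$, $e_1$, $e_2$ be as in Theorem {\rm\ref{thm:main}}. A torus bundle over
$X$ has the Gromov-Oka property if its restrictions to three annuli representing
$e_1$, $e_2$ and $[e_1,e_2]$ have this property.
\end{thm}

In \cite{J} it is left open whether the theorem on quasipolynomials holds for
other finite open surfaces. It does when the genus is positive.

\begin{thm}\label{thm:genus}
Let $X$ be a surface of genus $g\ge1$ with $m\ge1$ holes. There is a set
$\mathcal{E}'\subset\pi_1(X,x_0)$ of at most $(2g+m-1)^2$ elements, each freely
homotopic to a simple closed curve, with the following property. For $Y=\Pol_3$
and for $Y=\C\setminus\{-1,1\}$, a continuous mapping $f:X\to Y$ has the
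Gromov-Oka property if and only if $\M(\hat f_e)=\infty$ for all
$e\in\mathcal{E}'$.
\end{thm}

For $Y=\C\setminus\{-1,1\}$ this is the positive genus case of
\cite[Theorem 3]{J}, with the exponent $3$ lowered to $2$. The passage from one
handle to higher genus is of the kind used by Maret \cite{Ma} for totally elliptic
representations. We do not treat planar surfaces. There our second step has no
analog for $\mathrm{PSL}_2(\R)$, as the representations of Deroin and Tholozan
\cite{DT} show.

Sections \ref{sec:lattices} and \ref{sec:torus} contain the complete proof of
Theorem \ref{thm:main}. The other two theorems are derived in Sections
\ref{sec:bundles} and \ref{sec:genus}.

\section{Lattices, the conformal module and traces}
\label{sec:lattices}

Let $\Pol_3^0\subset\Pol_3$ consist of the polynomials whose zeros have sum $0$.
Translating the barycenter of the zeros to the origin deforms $\Pol_3$ onto
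$\Pol_3^0$, and the resulting retraction is holomorphic. Hence we may assume that
all mappings into $\Pol_3$, continuous or holomorphic, take values in $\Pol_3^0$.

Let $\C_+$ be the upper half-plane, and let
\[
\W=\Big\{w=\begin{pmatrix}w_1\\ w_2\end{pmatrix}\in\C^2:\ w_2\ne0,\
\frac{w_1}{w_2}\in\C_+\Big\}.
\]
The group $\SL_2(\R)$ acts on $\W$ by matrix multiplication, and thereby on the
ratio $w_1/w_2$ by M\"obius transformations. The subgroup $\SL_2(\Z)$ acts freely
and properly discontinuously, and its orbits correspond to the lattices
$\Lambda(w)=\Z w_1+\Z w_2$. Put
\[
p(w)=\zeta^3-\frac{g_2}{4}\zeta-\frac{g_3}{4},\qquad
g_2=60\sum\lambda^{-4},\quad g_3=140\sum\lambda^{-6},
\]
with summation over $\lambda\in\Lambda(w)\setminus\{0\}$. By the classical
uniformization of elliptic curves, $\Lambda\mapsto(g_2,g_3)$ is a bijection from
the set of lattices onto $\{g_2^3\neq27g_3^2\}$
\cite[Proposition VI.3.6 and Theorem VI.5.1]{Si}. So $p$ induces a holomorphic
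bijection, hence a biholomorphism, from $\W/\SL_2(\Z)$ onto $\Pol_3^0$. In other
words, \emph{$p:\W\to\Pol_3^0$ is a holomorphic covering with group
$\SL_2(\Z)$.}

Let $\pi_1(X,x_0)$ act on the universal covering $\tilde X$ of a surface $X$. A
continuous mapping $f:X\to\Pol_3^0$ lifts to a mapping $w:\tilde X\to\W$ with
\begin{equation}\label{eq:equiv}
w(ex)=\rho(e)\,w(x),\qquad e\in\pi_1(X,x_0),\ x\in\tilde X,
\end{equation}
for a homomorphism $\rho:\pi_1(X,x_0)\to\SL_2(\Z)$, the \emph{monodromy}. The
conjugacy class of $\rho(e)$ depends only on $\hat f_e$. Mappings that satisfy
\eqref{eq:equiv} are called \emph{$\rho$-equivariant}. A homotopy of
$\rho$-equivariant mappings descends to an isotopy of quasipolynomials, and $w$
is holomorphic exactly when $f$ is.

\begin{lemm}\label{lem:schwarz}
Let $S=\{0<\im z<s\}$ with $\mu<s<\infty$, and let $M\in\SL_2(\Z)$. If there is a
holomorphic mapping $\tau:S\to\C_+$ with $\tau(z+1)=M\tau(z)$, then
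$|\tr M|\le2$. In particular,
\begin{equation}\label{eq:trace}
\M(\hat f_e)>\mu\quad\Longrightarrow\quad|\tr\rho(e)|\le2 .
\end{equation}
\end{lemm}

\noindent{\bf Proof.} Otherwise $|\tr M|\ge3$, since the trace is an integer.
Then $M$ is conjugate in $\SL_2(\R)$ to $\pm\mathrm{diag}(\lambda,\lambda^{-1})$
with $\lambda\ge\frac{3+\sqrt5}{2}$. In the hyperbolic metric
$|d\tau|/\im\tau\ge\big|\,d\log|\tau|\,\big|$ the mapping
$\tau\mapsto\lambda^2\tau$ moves every point by at least $2\log\lambda$, and so
does $M$. The hyperbolic metric of $S$ equals $\frac\pi s|dz|$ on the middle
line, so there the points $z$ and $z+1$ have distance at most $\frac\pi s$. The
Schwarz lemma gives $2\log\lambda\le\frac\pi s$. Hence $s\le\mu$, a
contradiction.

If $\M(\hat f_e)>\mu$, then $\hat f_e$ is represented by a holomorphic mapping on
an annulus of some finite module $s>\mu$. This annulus is $S/\Z$. Lift the
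mapping to $w:S\to\W$ and apply the first statement to $\tau=w_1/w_2$, with $M$
conjugate to $\rho(e)$. \hfill$\Box$

\medskip

Call a subgroup of $\SL_2(\R)$ \emph{tame} if it is conjugate in $\SL_2(\R)$ to a
subgroup of one of the two Abelian groups
\[
\SO(2)=\Big\{\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix}:\theta\in\R\Big\},\qquad
U=\Big\{\pm\begin{pmatrix}1&n\\0&1\end{pmatrix}:n\in\R\Big\}.
\]

\begin{lemm}\label{lem:comm}
Let $M,N_1,\dots,N_k\in\SL_2(\Z)$. If $M\ne\pm I$, $|\tr M|\le2$, and
$\tr[M,N_j]\le2$ for all $j$, then these matrices generate a tame group.
\end{lemm}

\noindent{\bf Proof.} For $N=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}
\right)\in\SL_2(\R)$ we have $MN-NM=([M,N]-I)NM$, and therefore
\[
\tr[M,N]=2-\det(MN-NM).
\]
If $|\tr M|<2$, conjugate all the matrices in $\SL_2(\R)$ so that $M$ becomes the
rotation by an angle $\theta$, with $\sin\theta\ne0$. Then
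\begin{gather*}
MN-NM=\sin\theta\begin{pmatrix}-b-c&a-d\\a-d&b+c\end{pmatrix},\\
\tr[M,N]=2+\big((a-d)^2+(b+c)^2\big)\sin^2\theta .
\end{gather*}
So each $N_j$ has $a=d$ and $b=-c$, that is, $N_j\in\SO(2)$.

If $|\tr M|=2$, then $M$ has a primitive integral eigenvector. After conjugation
in $\SL_2(\Z)$ we have
$M=\pm\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ with $n\ne0$.
Then
\[
MN-NM=\pm n\begin{pmatrix}c&d-a\\0&-c\end{pmatrix},\qquad\tr[M,N]=2+n^2c^2 .
\]
So each $N_j$ has $c=0$. Its entries are integers, hence $a=d=\pm1$ and
$N_j\in U$. \hfill$\Box$

\section{Isotopy of quasipolynomials on a torus with a hole}
\label{sec:torus}

We say that a function $F$ on $\tilde X$ has \emph{periods} $\chi$ if
$F(ex)=F(x)+\chi(e)$ for all $e\in\pi_1(X,x_0)$ and $x\in\tilde X$.

\begin{lemm}\label{lem:periods}
Let $X$ be a Riemann surface of genus one with a hole, of second kind. For each
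homomorphism $\chi:\pi_1(X,x_0)\to\C$ there is a holomorphic function $F$ on
$\tilde X$ with periods $\chi$. If $\chi$ is real, $F$ can be chosen with bounded
imaginary part.
\end{lemm}

\noindent{\bf Proof.} Write $X^c=\C/L$ for a lattice $L$, with $0$ an interior
point of the hole. The homomorphism $\chi$ factors through $H_1(X,\Z)=L$. Let $Z$
be the Weierstrass zeta function of $L$. It has simple poles at the points of $L$
and no other poles, and $Z(z+\lambda)-Z(z)$ is constant for each $\lambda\in L$.
Assigning to $(a,b)$ the periods of $az+bZ(z)$ gives a linear mapping
$\C^2\to\mathrm{Hom}(L,\C)\cong\C^2$. It is injective, because an elliptic
function with at most one simple pole is constant. Hence it is surjective, and we
let $F$ be the lift of the function $az+bZ(z)$ with periods $\chi$. If $\chi$ is
real, $\im F$ descends to a continuous function on $X^c\setminus\{0\}$, and $X$
is relatively compact in this set. \hfill$\Box$

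\begin{prop}\label{prop:deform}
Let $X$ be as in Lemma {\rm\ref{lem:periods}}, and let
$\rho:\pi_1(X,x_0)\to\SL_2(\R)$ be a homomorphism with tame image. Every
continuous $\rho$-equivariant mapping $w:\tilde X\to\W$ is homotopic through
$\rho$-equivariant mappings to a holomorphic one.
\end{prop}

\noindent{\bf Proof.} Replacing $w$ by $Tw$ and $\rho$ by $T\rho T^{-1}$ for a
suitable $T\in\SL_2(\R)$, we may assume that the image of $\rho$ lies in $\SO(2)$
or in $U$. In each case we identify $\W$ biholomorphically with $\C^*\times D$
for a convex domain $D$, using the following coordinates $(u,v)$. The last column
shows the action of the group; $\mathbb{D}$ is the unit disc.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c}
 & u & v & D & \text{image of }(u,v)\\ \hline
\SO(2) & w_1+iw_2 & \dfrac{w_1-iw_2}{w_1+iw_2} & \mathbb{D} &
(e^{i\theta}u,\ e^{-2i\theta}v)\\
U & w_2 & \dfrac{w_1}{w_2} & \C_+ & (\pm u,\ v+n)
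\end{array}
\]
In both cases the group multiplies $u$ by constants and acts on $v$ by affine
mappings.

Since $\tilde X$ is simply connected, the given mapping can be written as
$(\exp h,\,v)$ with continuous $h:\tilde X\to\C$ and $v:\tilde X\to D$. For each
$e$ the function $h(ex)-h(x)$ is continuous and has constant exponential, so it
is a constant $\chi(e)$. Clearly $\chi$ is a homomorphism. By Lemma
\ref{lem:periods} there is a holomorphic function $H$ with the same periods as
$h$.

There is also a holomorphic mapping $V:\tilde X\to D$ with the same
transformation law as $v$. For $\SO(2)$ take $V=0$. For $U$ the function $v$ has
real periods $n(e)$. Lemma \ref{lem:periods} gives a holomorphic $F$ with these
periods and bounded imaginary part, and we take $V=F+iC$ with $C>\sup|\im F|$.

Now
\[
\Big(\exp\big((1-t)h+tH\big),\ (1-t)v+tV\Big),\qquad0\le t\le1,
\]
is a homotopy of $\rho$-equivariant mappings into $\C^*\times D$. It starts at
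$w$ and ends at the holomorphic mapping $(\exp H,\,V)$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}.} Let $w$ be a lift of $f$, and
$\rho$ its monodromy. By \eqref{eq:trace} the traces of $\rho(e_1)$, $\rho(e_2)$
and $[\rho(e_1),\rho(e_2)]$ lie in $[-2,2]$. If $\rho(e_1)$ and $\rho(e_2)$ both
belong to $\{\pm I\}$, the image of $\rho$ is tame. Otherwise it is tame by Lemma
\ref{lem:comm}, where $M$ is one of the two matrices that differs from $\pm I$
and $N_1$ is the other one (note that $\tr[M,N]=\tr[N,M]$). For any conformal
structure of second kind on $X$, Proposition \ref{prop:deform} deforms $w$
equivariantly to a holomorphic mapping. Composing with $p$ we obtain the required
isotopy. \hfill$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{cor:comm}.} Take $f$ with $f_*(e_j)=b_j$.
We have just seen that the image of $\rho$ is tame, hence Abelian. So a loop
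representing $[b_1,b_2]$ lifts to a closed loop in $\W\cong\C^*\times\C_+$. The
lift is homotopic to $t\mapsto e^{2\pi ikt}w$, $0\le t\le1$, for some $k\in\Z$
and $w\in\W$. The discriminant of $p(w)$ is homogeneous of degree $-12$ in $w$,
so its winding number along this loop is $-12k$. But the winding number is a
homomorphism $\mathcal{B}_3\to\Z$ and vanishes on commutators. Hence $k=0$, and
$[b_1,b_2]=1$. \hfill$\Box$

\medskip

\noindent{\bf Remark.} If a mapping $f$ on a finite open surface has the
Gromov-Oka property, then $\M(\hat f_e)=\infty$ for each $e$ that is freely
homotopic to a simple closed curve (compare \cite[Lemma 3]{J}). Indeed, start
with a conformal structure with only thick ends, and change a Riemannian metric
on $X^c$ near the curve so that $X$ contains an arbitrarily long flat cylinder
around it. The new metric defines a conformal structure with only thick ends, and
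a holomorphic mapping homotopic to $f$ can be restricted to the cylinder.

This applies to $e_1$, $e_2$ and $[e_1,e_2]$, so the conditions of Theorem
\ref{thm:main} are necessary. They are also independent. The standard generators
$\sigma_1,\sigma_2$ of $\mathcal{B}_3$ have infinite conformal module, as
$(\zeta^2-z)(\zeta-2)$ on $0<|z|<1$ shows. They do not commute, so by Corollary
\ref{cor:comm} the class of $c=[\sigma_1,\sigma_2]$ has module at most $\mu$.
Each of the choices $(\sigma_1,\sigma_2)$, $(c,1)$, $(1,c)$ for
$(f_*(e_1),f_*(e_2))$ therefore violates exactly one of the three conditions.

\section{Elliptic fiber bundles}
\label{sec:bundles}

Let $\mathfrak{F}$ be a torus bundle over a finite open surface $X$. Choose a
basis $\alpha(x)=(\alpha_1(x),\alpha_2(x))^{T}$ of the first integral homology of
the fibers that depends continuously on $x\in\tilde X$ and has intersection
number $\alpha_2\cdot\alpha_1=1$. The equation $\alpha(ex)=\rho(e)\alpha(x)$
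defines the monodromy $\rho:\pi_1(X,x_0)\to\SL_2(\Z)$ of the bundle. We use two
standard facts.

\begin{enumerate}
\item[(a)] Two torus bundles over $X$ are isotopic if and only if their
monodromies are conjugate. This holds because $X$ deformation retracts onto a
bouquet of circles and the action on homology identifies the mapping class group
of the torus with $\SL_2(\Z)$ \cite[Theorem 2.5]{FM}.
\item[(b)] If the bundle is holomorphic and $\eta_x$ is a non-zero holomorphic
$1$-form on the fiber over $x$, then the period ratio
$\tau(x)=\int_{\alpha_1(x)}\eta_x\big/\int_{\alpha_2(x)}\eta_x$ is a holomorphic
mapping $\tilde X\to\C_+$ \cite[Theorem 10.9]{V}. By its definition,
$\tau(ex)=\rho(e)\tau(x)$.
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{thm:bundle}.} Let $\rho$ be the monodromy of
the bundle, and let $e$ be one of $e_1$, $e_2$, $[e_1,e_2]$. By hypothesis some
holomorphic torus bundle over an annulus of finite module larger than $\mu$ has
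monodromy conjugate to $\rho(e)$. Lemma \ref{lem:schwarz}, applied to its period
ratio, gives $|\tr\rho(e)|\le2$. As in the proof of Theorem \ref{thm:main}, the
image of $\rho$ is tame.

Fix $w^0\in\W$ and join it in $\W$ to $\rho(e_1)w^0$ and to $\rho(e_2)w^0$. The
two paths project to loops in $\Pol_3^0$. Since $X$ is homotopy equivalent to a
bouquet of two circles representing $e_1$ and $e_2$, these loops define a mapping
$X\to\Pol_3^0$ with a $\rho$-equivariant lift. For any conformal structure of
second kind on $X$, Proposition \ref{prop:deform} now gives a holomorphic
$\rho$-equivariant mapping $w:\tilde X\to\W$. The quotient of $\tilde X\times\C$
by the transformations
\[
(x,z)\mapsto(ex,\ z+kw_1(x)+lw_2(x)),\qquad e\in\pi_1(X,x_0),\ k,l\in\Z,
\]
is a holomorphic bundle over $X$ with fibers $\C/\Lambda(w(x))$. In the homology
basis $(w_1,w_2)$ its monodromy is $\rho$. By (a) it is isotopic to the given
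bundle. \hfill$\Box$

\section{Finite open surfaces of positive genus}
\label{sec:genus}

Proposition \ref{prop:deform} uses the surface only through Lemma
\ref{lem:periods}, and that lemma holds on every finite open Riemann surface $X$
with only thick ends. To see this, remove from $X^c$ one interior point of each
hole. The resulting surface $X'$ has the same fundamental group as $X$ and
contains $X$ as a relatively compact subset. By the theorem of Behnke and Stein
\cite[Theorem 28.6]{Fo}, every homomorphism $\pi_1(X',x_0)\to\C$ is the period
homomorphism of a holomorphic $1$-form on the open Riemann surface $X'$. A
primitive $F$ of this form has the required properties: for real periods $\im F$
descends to $X'$ and is bounded on $X$.

Call two simple loops with base point $x_0$ \emph{dual} if they meet only at
$x_0$ and cross there. Both are then non-separating. Their commutator is freely
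homotopic to a simple closed curve, the boundary of a regular neighbourhood of
their union.

\begin{lemm}\label{lem:dual}
Let $X$ have genus $g\ge1$ and $m\ge1$ holes, and put $r=2g+m-1$. For each
non-separating simple loop $\alpha$ with base point $x_0$ there are $r-1$ loops
dual to $\alpha$ which together with $\alpha$ generate $\pi_1(X,x_0)$.
\end{lemm}

\noindent{\bf Proof.} Any two such loops are related by a homeomorphism of $X$
fixing $x_0$ \cite[\S1.3]{FM}. So we may assume that $\alpha$ is the first of a
standard system of generating simple loops
$\alpha,\beta,\gamma_3,\dots,\gamma_r$, disjoint except at $x_0$. Mark outgoing
rays at $x_0$ by $-$ and incoming rays by $+$. Going around $x_0$ we meet
$\alpha^-,\beta^-,\alpha^+,\beta^+$, and then the rays of the $\gamma_j$.
Inverting $\gamma_j$ if necessary, assume that $\gamma_j^-$ comes before
$\gamma_j^+$. Round off the corner of the loop $\beta\gamma_j$ in the sector from
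$\beta^+$ to $\gamma_j^-$. We get a simple loop that leaves $x_0$ along $\beta^-$
and returns along $\gamma_j^+$, so it is dual to $\alpha$. The loops
$\beta,\beta\gamma_3,\dots,\beta\gamma_r$ are as required. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:genus}.} By Lemma \ref{lem:dual} the
group $\pi_1(X,x_0)$ is generated by non-separating simple loops $e_1,\dots,e_r$.
For each $i$ the lemma also gives loops $e_{ij}$, $j=1,\dots,r-1$, dual to $e_i$,
which generate the group together with $e_i$. Let $\mathcal{E}'$ consist of the
$e_i$ and the $[e_i,e_{ij}]$. These are at most $r^2$ elements, each freely
homotopic to a simple closed curve. The condition of the theorem is necessary by
the Remark in Section \ref{sec:torus}.

Conversely, let $f:X\to\Pol_3$ satisfy the condition, and let $\rho$ be its
monodromy. By \eqref{eq:trace}, $|\tr\rho(e)|\le2$ for $e\in\mathcal{E}'$. Either
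all $\rho(e_i)$ equal $\pm I$, or Lemma \ref{lem:comm} applies to $M=\rho(e_i)$
and $N_j=\rho(e_{ij})$ for some $i$. In both cases the image of $\rho$ is tame,
and $f$ has the Gromov-Oka property by Proposition \ref{prop:deform}.

Finally, let $f:X\to\C\setminus\{-1,1\}$ satisfy the condition. Then so does the
quasipolynomial $(\zeta^2-1)(\zeta-f)$, since it is the composition of $f$ with a
holomorphic mapping into $\Pol_3$. For any conformal structure with only thick
ends it is therefore isotopic to an algebroid function. The ordered triples of
zeros form a covering of $\Pol_3$, so the isotopy lifts to a homotopy of ordered
triples $(z_1,z_2,z_3)$ starting at $(-1,1,f)$. Then
$(2z_3-z_1-z_2)/(z_2-z_1)$ is a homotopy in $\C\setminus\{-1,1\}$ from $f$ to a
holomorphic mapping. \hfill$\Box$

\end{document}
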